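\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CU}{\mathcal{U}}

\title[Generalized bent functions by extension]{A short proof of the existence of generalized bent functions in the exceptional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Ying and Zhang recently constructed generalized bent functions from $(\Z/q\Z)^m$ to $\Z/q\Z$ for $q=2(2^d-1)$ and $m=dr+2k$, and counted their normalized Fourier coefficients that are not roots of unity.
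We give a short, self-contained proof of their theorem.
By orthogonality of characters alone, every bent function on an abelian group $A$ of order $2^d-1$ extends to a bent function on $\F_2^d\times A$.
A parity argument then shows that $\zeta_{2^d-1}^{y^2}$ has such an extension whose values are $q$-th roots of unity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A function with values on the unit circle is bent when its Fourier transform has constant absolute value.
The Boolean case goes back to Rothaus \cite{Rothaus}.
Following Kumar, Scholtz and Welch \cite{KSW}, a map $f:(\Z/q\Z)^m\to\Z/q\Z$ is \emph{generalized bent of type $[m,q]$} if its normalized Fourier coefficients
\[
  \CU_f(v)=q^{-m/2}\sum_{x\in(\Z/q\Z)^m}\zeta_q^{f(x)-v\cdot x},
  \qquad \zeta_q=e^{2\pi i/q},
\]
all have absolute value $1$.

The constructions in \cite{KSW} reach every type except those with
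\begin{equation}\label{eq:exceptional}
  m\ \text{odd}\quad\text{and}\quad q\equiv2\pmod4.
\end{equation}
Many of these types are impossible; see \cite{LeungSchmidt,YingDengA} and the references there, and \cite{YingDengB}, which excludes $m=1$ altogether.
The first examples satisfying \eqref{eq:exceptional} were found by Li, Ying and Zhang.
The purpose of this note is to simplify the proof of their main result.

\begin{theorem}[{\cite[Theorem~1.1]{LYZ}}]\label{thm:intro}
  For integers $d\ge2$, $r\ge1$ and $k\ge0$, put $q=2(2^d-1)$ and $m=dr+2k$.
  An explicit generalized bent function $f$ of type $[m,q]$ exists, and for $d\ge3$ it has the following properties.
  \begin{enumerate}
    \item For odd $r$, none of the $q^m$ coefficients $\CU_f(v)$ is a root of unity.
    \item For even $r$, the proportion of the coefficients $\CU_f(v)$ that are not roots of unity is $1-\binom r{r/2}2^{-r}$.
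  \end{enumerate}
  A finer description of the coefficients is given in \cref{thm:main}.
\end{theorem}

Odd $d$ and $r$ give types satisfying \eqref{eq:exceptional}, beginning with $[3,14]$.

The proof in \cite{LYZ}, the only one we know of, starts from a piecewise quadratic formula on $(\Z/q\Z)^d$.
It writes the characters in Chinese remainder coordinates, evaluates two kinds of $d$-dimensional exponential sums using Gauss's formula for the quadratic Gauss sum, and finds that their phases fit together.

We argue in the opposite order.
Take \emph{any} bent function $h$ on \emph{any} abelian group $A$ of order $n=2^d-1$.
Then $h$ and the $n$ characters of $A$ are just enough to fill the $2^d$ rows of an array on $\F_2^d\times A$.
Multiply each character by $\pm i$ times the corresponding Fourier coefficient of $h$.
The phases now fit by definition, so the array is bent, and its spectrum can be read off without evaluating a quadratic sum (\cref{prop:extension}).
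For $d=1$ this is the familiar bent function $(1,i)$ on $\F_2$, whose entry $i$ is not a $q$-th root of unity when $q\equiv2\pmod4$.
For $d\ge2$ and $h(y)=\zeta_n^{y^2}$, the Fourier coefficients of $h$ carry a second factor $\pm i$, which cancels the first.
That is all we need to know about Gauss sums, and we prove it by a parity argument (\cref{lem:square}).
Thus the $d$-dimensional sums, the coordinates on the characters and Gauss's formula all drop out, and the proof of \cref{thm:intro} quotes no outside result.

We stress that the resulting functions are those of \cite{LYZ}, up to a labelling.
The mechanism of two perpendicular contributions to each coefficient is present in their computation, and the final passage to products and the use of algebraic integrality also follow them.
Our contribution is the general extension statement and the shorter route through it.
Using characters as rows is the idea of the Maiorana--McFarland construction; see \cite{McFarland}.
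The parity argument is the easy first step of Schur's evaluation of Gauss sums \cite{Schur}; see also \cite{MurtyPathak}.
Finally, for prime $n$, a bent function on $\F_2^d\times\Z/n\Z$ whose values are $n$-th roots of unity gives a relative $(n(n+1),n,n(n+1),n+1)$-difference set, and Feng \cite{Feng} constructed such sets for Mersenne primes $n$.
We have not compared his construction with the present one, and we claim no novelty for that object.

\Cref{sec:extension} treats bent functions on abelian groups and proves the extension statement.
\Cref{sec:construction} specializes it and proves the theorem.

\section{Bent functions and their extensions}\label{sec:extension}

All groups are finite and abelian, and $\widehat A$ is the character group of $A$.

\begin{definition}[Bentness]
  For $\varphi:A\to\C$ and $\chi\in\widehat A$, put
  \[
    \CU_\varphi(\chi)=|A|^{-1/2}\sum_{x\in A}\varphi(x)\overline{\chi(x)}.
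  \]
  We call $\varphi$ \emph{bent} if $|\varphi(x)|=|\CU_\varphi(\chi)|=1$ for all $x$ and $\chi$.
\end{definition}

The characters of $(\Z/q\Z)^m$ are the maps $x\mapsto\zeta_q^{v\cdot x}$, so the numbers $\CU_f(v)$ are the coefficients of $\zeta_q^f$ in this sense.
A character of $A_1\times A_2$ is a pair $(\chi_1,\chi_2)$ of characters of the factors.
For $\varphi(x_1,x_2)=\varphi_1(x_1)\varphi_2(x_2)$ the defining sum factors:
\begin{equation}\label{eq:product}
  \CU_\varphi(\chi_1,\chi_2)=\CU_{\varphi_1}(\chi_1)\,\CU_{\varphi_2}(\chi_2).
\end{equation}
We will also use the standard function $g(x,x')=\zeta_q^{xx'}$ on $(\Z/q\Z)^2$.
Its coefficient at $(v,v')$ is $\zeta_q^{-vv'}$, because summation over $x$ forces $x'=v$.

In the next statement, $t\in\F_2^d$ stands for the character $u\mapsto(-1)^{t\cdot u}$ of $\F_2^d$.

\begin{proposition}[Extension]\label{prop:extension}
  Let $h$ be bent on a group $A$ of order $n=2^d-1$.
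  Fix $\gamma\in\{i,-i\}$ and a bijection $s\mapsto\chi_s$ from $\F_2^d\setminus\{0\}$ to $\widehat A$.
  Define $H:\F_2^d\times A\to\C$ by
  \[
    H(0,y)=h(y),\qquad
    H(s,y)=\overline\gamma\,\CU_h(\chi_s)\,\chi_s(y)\quad(s\ne0).
  \]
  Then $H$ is bent, and
  \begin{equation}\label{eq:extension}
    \CU_H(t,\chi_s)=\CU_h(\chi_s)\,\alpha^{(-1)^{t\cdot s}},
    \qquad\text{where}\quad
    \alpha=\frac{1+\overline\gamma\sqrt n}{\sqrt{n+1}}.
  \end{equation}
  Each of the exponents $\pm1$ occurs for half of the characters of $\F_2^d\times A$.
\end{proposition}

\begin{proof}
  Every row $H(u,\cdot)$ with $u\ne0,s$ is orthogonal to $\chi_s$.
  Hence
  \[
    \sum_{u,y}H(u,y)(-1)^{t\cdot u}\,\overline{\chi_s(y)}
    =\CU_h(\chi_s)\bigl(\sqrt n+(-1)^{t\cdot s}\,\overline\gamma\,n\bigr).
  \]
  Since $\gamma=\pm i$, we have $|\alpha|=1$, and division by $\sqrt{n(n+1)}$ gives \eqref{eq:extension}.
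  As $|H|=1$, the function $H$ is bent.
  Lastly, for each $s\ne0$, exactly half of the vectors $t$ satisfy $t\cdot s=0$.
\end{proof}

\section{Construction and proof}\label{sec:construction}

Let $d,r,k,m,q$ be as in \cref{thm:intro} and let $n=2^d-1$, so that $q=2n$ and $n\equiv3\pmod4$.
For $y\in\Z/n\Z$ put
\[
  \psi(y)=\zeta_n^y,\qquad h(y)=\psi(y^2),\qquad\text{and let}\quad
  \gamma=n^{-1/2}\sum_{y\in\Z/n\Z}h(y).
\]
As $n$ is odd, the characters of $\Z/n\Z$ are the maps $y\mapsto\psi(2cy)$ with $c\in\Z/n\Z$.

\begin{lemma}\label{lem:square}
  The coefficient of $h$ at $y\mapsto\psi(2cy)$ is $\gamma\,\psi(-c^2)$, and $\gamma=\pm i$.
  In particular, $h$ is bent.
\end{lemma}

\begin{proof}
  The first claim follows from $y^2-2cy=(y-c)^2-c^2$.
  The invertible substitution $(u,w)=(y-z,y+z)$ gives
  $|\gamma|^2=n^{-1}\sum_{y,z}\psi(y^2-z^2)=n^{-1}\sum_{u,w}\psi(uw)=1$.

  Now $\gamma$ is the trace of the matrix $M=n^{-1/2}(\psi(yz))_{y,z}$, and by orthogonality $M^2$ is the reflection $\varphi(y)\mapsto\varphi(-y)$.
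  So $M$ has eigenvalues $\pm1$ on the space of even functions, of dimension $(n+1)/2$, and $\pm i$ on the space of odd functions.
  Thus $\operatorname{Re}\gamma$ is a sum of $(n+1)/2=2^{d-1}$ signs, hence an even integer.
  Since $|\gamma|=1$, it is zero.
\end{proof}

Fix a bijection $\lambda:\F_2^d\setminus\{0\}\to\Z/n\Z$, for instance by reading $s$ as a binary numeral.
Apply \cref{prop:extension} to this $h$ and this $\gamma$, with $\chi_s(y)=\psi(2\lambda(s)y)$.
The factors $\overline\gamma$ and $\gamma$ cancel, and the extension of $h$ to $K=\F_2^d\times\Z/n\Z$ is $H=\psi\circ b$, where
\[
  b(0,y)=y^2,\qquad b(s,y)=2\lambda(s)y-\lambda(s)^2\quad(s\ne0).
\]
(The rows of $b$ are a parabola and its $n$ tangent lines.)

\begin{definition}\label{def:f}
  Using $\Z/q\Z\cong\F_2\times\Z/n\Z$ in the first $dr$ coordinates, write
  \begin{equation}\label{eq:decomposition}
    (\Z/q\Z)^m\cong K^r\times(\Z/n\Z)^{(d-1)r}\times\bigl((\Z/q\Z)^2\bigr)^k.
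  \end{equation}
  Let $\zeta_q^f$ be the product of $H$ on each of the $r$ factors $K$, of $h$ on each of the $(d-1)r$ factors $\Z/n\Z$, and of $g$ on each of the $k$ factors $(\Z/q\Z)^2$.
  In coordinates, with $s^{(j)}=(x_{dj-d+1},\dots,x_{dj})\bmod2$,
  \[
    f(x)=2\sum_{j=1}^r b\bigl(s^{(j)},x_{dj}\bmod n\bigr)
    +2\sum_{\substack{1\le l\le dr\\ d\nmid l}}x_l^2
    +\sum_{j=1}^k x_{dr+j}\,x_{dr+k+j}\pmod q.
  \]
\end{definition}

For $v\in(\Z/q\Z)^m$, let $(t_j,\chi_{s_j})$ be the restriction of the character $x\mapsto\zeta_q^{v\cdot x}$ to the $j$-th factor $K$, and let $a(v)$ be the number of $j$ with $t_j\cdot s_j=0$.
The following theorem contains \cref{thm:intro}.

\begin{theorem}\label{thm:main}
  Let $\alpha=2^{-d/2}(1+\overline\gamma\sqrt n)$.
  For every $v$,
  \[
    \CU_f(v)=\eta(v)\,\alpha^{2a(v)-r}\qquad\text{with}\quad\eta(v)^{4n}=1,
  \]
  so $f$ is generalized bent.
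  Each $a\in\{0,\dots,r\}$ is the value of $a(v)$ for a proportion $\binom ra2^{-r}$ of the vectors $v$.
  For $d\ge3$, the coefficient $\CU_f(v)$ is a root of unity exactly when $2a(v)=r$.
\end{theorem}

\begin{proof}
  Apply \eqref{eq:product} to \eqref{eq:decomposition}.
  All coefficients of $g$ and $h$ are $4n$-th roots of unity.
  By \eqref{eq:extension}, the $j$-th copy of $H$ contributes such a root times $\alpha^{(-1)^{t_j\cdot s_j}}$.
  This proves the formula, and $|\alpha|=1$ gives bentness.
  As $v$ varies, the characters of the factors vary independently and uniformly.
  By \cref{prop:extension} the $r$ exponents are therefore independent fair signs, which gives the proportions.

  If $\alpha$ is a root of unity, then $(\alpha+\overline\alpha)^2=4/2^d$ is an algebraic integer, so $d\le2$.
  Hence for $d\ge3$ no power of $\alpha$ with nonzero exponent is a root of unity.
\end{proof}

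We end with a comparison, which is not used above.
Whatever the sign of $\gamma$, the pair $\alpha^{\pm1}$ is $2^{-d/2}(1\pm i\sqrt n)$.
If $\kappa$ is the bijection of \cite{LYZ} and we take $\lambda=\kappa/2$, then $f$ is their function $f_{q,m}$.
Since $\zeta_q=-\psi(2^{d-1})$, the vector $t_j$ is the $j$-th block of $v$ modulo $2$ and $\kappa(s_j)=2^{d-1}v_{dj}\bmod n$, so $a(v)$ also agrees with theirs.
Gauss's formula $\sum_y\zeta_n^{y^2}=i\sqrt n$ for $n\equiv3\pmod4$ \cite[Theorem~1.1]{MurtyPathak} serves only to decide which member of the pair is called $\alpha$.
With it, \cref{thm:main} becomes \cite[Theorem~3.4]{LYZ} in their normalization.

\end{document}
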